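\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ncal}{\mathcal{N}}
\DeclareMathOperator{\val}{val}

\title{Discriminants of Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice configuration with trivial discriminant is known to be a Cayley
configuration. We show that the same conclusion holds whenever the degree of the
discriminant is at most the dimension $n$. Degree at most $2n$ or $3n$ forces
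lattice width at most two or three, respectively. All three thresholds are optimal.
They come from a structure theorem for arbitrary projective varieties whose dual
hypersurface has degree at most $3n$. We also prove that, in all dimensions
together, only finitely many $A$-discriminants and mixed discriminants have a given
positive degree.
\end{abstract}

\maketitle

\section{Introduction}

Whether a sparse polynomial has a multiple root is usually decided by one
irreducible polynomial in its coefficients. Fix a finite configuration
$A\subset\ZZ^n$, with $n\geq 1$, and consider the Laurent polynomials
\[
f(x)\,=\,\sum_{a\in A}c_a x^a
\]
on the torus $T=(\CC^*)^n$. A \emph{singular zero} of $f$ is a point of $T$ where
$f$ and its gradient vanish. Let $Y_A\subset\CC^A$ be the closure of the set of
polynomials with a singular zero. This is the cone over the dual variety $X_A^\vee$
of the projective toric variety $X_A$. If $Y_A$ is a hypersurface, its equation is
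the \emph{$A$-discriminant} $\Delta_A$ of~\cite{GKZ}, and we write $\delta(A)$ for
its degree. Otherwise $A$ is \emph{defective} and $\delta(A)=0$. Nothing changes if
we replace $\ZZ^n$ by the lattice generated by $A-A$. We call $A$ \emph{spanning}
if these two lattices agree.

There are several formulas that compute $\delta(A)$ from $A$~\cite{DFS,E1,GKZ,MT}.
Cattani, Cueto, Dickenstein, Di Rocco and Sturmfels~\cite{CCDDS} identified the
mixed discriminant of a square system with an $A$-discriminant and studied how its
degree varies with the exponents. This article is about the inverse question: what
does the degree of the discriminant say about $A$?

For degree zero the answer is known~\cite{CDR,CD,DR,E1,E2,Fo,FI}, and the
conjecture of~\cite{CCDDS} on defective systems has been settled~\cite{BN,E3}. The
basic fact is that every defective configuration is a \emph{Cayley configuration},
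that is, it lies in two adjacent lattice hyperplanes~\cite{FI,Ito}. Much less is
known in positive degree. Zak~\cite{Zak} classified the smooth varieties whose dual
has degree at most three. Singular varieties dual to cubics are studied
in~\cite{FJZ,Fu}. Mu\~noz and Nolla~\cite{MN} found the minimal degree for several
families of smooth toric varieties. Our results hold in every dimension and
require neither smoothness nor normality.

The \emph{lattice width} of a spanning configuration is
\[
w(A)\,=\,\min_{u\in\ZZ^n\setminus\{0\}}\;\max_{a,a'\in A}\,\langle u,a-a'\rangle .
\]
Cayley configurations are those of width one. In Section~\ref{sec:3} we prove that
the value $0$ in the basic fact above can be raised all the way to $n$, and we
determine the next two thresholds.

\begin{thm}\label{thm:width}
Let $A\subset\ZZ^n$ be a spanning configuration and let $j\in\{1,2,3\}$. If
$\delta(A)\leq jn$, then $w(A)\leq j$. In particular, $A$ is a Cayley configuration
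whenever $\delta(A)\leq n$. For every $n$ and each of these $j$, the statement
fails if $jn$ is replaced by $jn+1$.
\end{thm}

The proof does not use the degree formulas. It rests on a result about all
projective varieties, which is the subject of Section~\ref{sec:2}. For an
irreducible variety $X\subset\PP^N$ of positive dimension, set
$\delta(X)=\deg X^\vee$ if $X^\vee$ is a hypersurface, and $\delta(X)=0$ otherwise.
This number does not change when $\PP^N$ is replaced by a linear subspace
containing $X$. Every smooth non-linear hypersurface is the dual of a hypersurface,
so $\delta(X)$ can be small in any dimension. We show that hypersurfaces are the
only source of this behavior.

\begin{thm}\label{thm:general}
Let $X\subset\PP^N$ be an irreducible complex variety of dimension $n\geq1$, and
suppose that $\delta(X)<\theta n+1$ for some $\theta\in[1,3]$. Then every dense open
subset of $X$ meets an irreducible subvariety $Z\subset X$, of some dimension
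$z\geq1$, such that
\[
Z\ \text{lies in a linear space}\ \PP^{z+1}
\qquad\text{and}\qquad \delta(Z)<\theta z+1 .
\]
\end{thm}

In Section~\ref{sec:4} we bound the dimension and the size of a configuration by
the degree of its discriminant. Recall that $A$ is a \emph{pyramid} if an affine
hyperplane contains all of its points but one. Forming a pyramid does not change
the dual variety.

\begin{thm}\label{thm:finite}
If $A\subset\ZZ^n$ is spanning and non-defective, then
\begin{equation}\label{eq:bounds}
n\,\leq\,2\delta(A)-2\qquad\text{and}\qquad |A|\,\leq\,2^{8\delta(A)}.
\end{equation}
For each $D\geq 1$ there are, up to affine isomorphism and in all dimensions
together, only finitely many spanning configurations $A$, defective or not, such
that $A$ is not a pyramid and $\deg X_A^\vee=D$.
\end{thm}

The first bound in~\eqref{eq:bounds} is sharp, and exponential growth in the second
is unavoidable. Theorem~\ref{thm:finite} implies that only finitely many sparse
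systems, in any number of unknowns, have a mixed discriminant of given positive
degree. This is a counterpart to Esterov's finiteness theorem for irreducible
systems of given mixed volume~\cite{E3}, in which the number of unknowns must be
fixed.

\section{Hessians and Contact Loci}\label{sec:2}

In this section we prove Theorem~\ref{thm:general}. We compare two polynomials on
the space of hyperplanes tangent to $X$ at a general point. One has degree $n$ and
the other has degree $\delta(X)-1$.

Let $X\subset\PP^N$ be irreducible of dimension $n$, with $\delta(X)>0$. Let
$V=\CC^{N+1}$ be the space of linear forms, and let $\Delta$ be the irreducible
equation of the cone $Y\subset V$ over $X^\vee$. We number the coordinates and
choose a smooth dense open set $X^\circ\subset X\cap\{x_0=1\}$ so that
$x_1,\ldots,x_n$ are local coordinates at every point of $X^\circ$. We may take
$X^\circ$ inside any prescribed dense open set. Put $\xi(x)=(1,x_1,\ldots,x_N)\in V^*$,
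and regard $c\in V$ as the function $c(x)=\xi(x)\cdot c$ on $X^\circ$. The
\emph{conormal variety} is
\[
\Ncal\,=\,\bigl\{(x,c)\in X^\circ\times V\,:\,
c(x)=\partial_1c(x)=\cdots=\partial_nc(x)=0\bigr\}.
\]
Its equations express $c_0,\ldots,c_n$ linearly in $c''=(c_{n+1},\ldots,c_N)$. Hence
$\Ncal\simeq X^\circ\times\CC^{N-n}$ is smooth of dimension $N$. The projection
$\nu\colon\Ncal\to V$ has dense image in $Y$. On $\Ncal$ we define
\[
h(x,c)\,=\,\det\bigl(\partial_i\partial_jc(x)\bigr)_{1\leq i,j\leq n}
\qquad\text{and}\qquad
g(x,c)\,=\,\frac{\partial\Delta}{\partial c_0}(c).
\]
These are homogeneous polynomials in $c''$ of degrees $n$ and $\delta(X)-1$. The
role of the Hessian $h$ in duality goes back to Katz~\cite{Katz}. For toric
varieties, $h$ is the \emph{cuspidal form} of Forsg{\aa}rd~\cite{Fo}. The next lemma
collects the standard facts that we need.

\begin{lem}\label{lem:gh}
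Neither $g$ nor $h$ is identically zero, and the following hold on $\Ncal$.
\begin{enumerate}
\item We have $\xi(x)\cdot d\nu=0$.
\item The ideal of $N\times N$ minors of $d\nu$ is generated by $h$.
\item We have $d\Delta(c)=g(x,c)\,\xi(x)$. Hence $\nu$ is injective on $\{g\neq0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Differentiating $c(x)=0$ along $\Ncal$ gives (1). Thus $dc_0$ is a combination of
$dc_1,\ldots,dc_N$. For $1\leq i\leq n$ we have $c_i=-\sum_{j>n}c_j\,\partial_ix_j$.
So the Jacobian of $(c_1,\ldots,c_N)$ with respect to $(x_1,\ldots,x_n,c'')$ equals
$(-1)^nh$, which proves (2). Since $\dim Y=N$, we get $h\not\equiv0$. At a point
where $h\neq0$, the image of $d\nu$ is the kernel of $\xi(x)$, and $d\Delta(c)$
annihilates this image. This gives (3) at such points, and then everywhere by
continuity. Finally, $g\not\equiv0$ because $d\Delta\neq0$ at a general point of $Y$.
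\end{proof}

The main step is a local comparison of $g$ and $h$ along a divisor.

\begin{prop}\label{prop:local}
Let $E\subset\Ncal$ be an irreducible component of $\{h=0\}$, and let $\alpha$ and
$\beta$ be the orders of vanishing of $h$ and $g$ along $E$. Let $(x,c)$ be a general
point of $E$. Let $Z\subset X$ be the closure of the component through $x$ of
$\{x':(x',c)\in E\}$, and put $z=\dim Z$.
\begin{enumerate}
\item The variety $Z$ lies in a linear space $\PP^{z+1}$.
\item Put $d=1$ if $z=0$, and $d=\delta(Z)$ if $z\geq1$. If $d>0$, then there is an
integer $e\geq1$ with
\[
\alpha\,=\,e(z+1)-1\qquad\text{and}\qquad\beta\,\geq\,e(ed-1).
\]
The inequality is strict when $e\geq2$.
\end{enumerate}
\end{prop}

The case $z=0$, $e=2$ is the classical fact that a cusp lowers the class of a plane
curve by at least three. The cases with $z\geq1$ occur when $\nu$ contracts $E$.

\begin{exmp}\label{ex:three}
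Let $\Delta$ be the determinant of a square matrix of size $k+1$, with $k\geq2$.
Then $c''$ is a $k\times k$ matrix. Up to units, $g=\det c''$ and $h=(\det c'')^2$.
Here $Z$ is a quadric surface and $(z,d,e)=(2,2,1)$. For symmetric matrices, $g$
and $h$ are both equal to $\det c''$ up to units. Now $Z$ is a conic and
$(z,d,e)=(1,2,1)$. For the twisted cubic curve, $h$ is linear, $g$ is its cube up to
a unit, and $(z,d,e)=(0,1,2)$. This curve has $\delta=4$ and is not planar, so
Theorem~\ref{thm:general} is false for $\theta>3$. \hfill$\Diamond$
\end{exmp}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $S$ be the closure of $\nu(E)$, so that $\dim S=N-1-z$. Since $(x,c)$ is
general, $E$ is smooth at $(x,c)$, the variety $S$ is smooth at $c$, and $E\to S$ is
a submersion at $(x,c)$. Moreover, if $t$ is a local equation for $E$, then
$h/t^\alpha$ and $g/t^\beta$ are units near $(x,c)$.

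Choose a decomposition $V=T_cS\oplus W$. Then $\dim W=z+2$. Let $r$ be the component
of $\nu-c$ in $T_cS$. The restriction of $r$ to $E$ is a submersion, so $\Ncal$ has
local holomorphic coordinates $(r,s,t)$ with $s\in\CC^z$. From now on we work on
the slice $\{r=0\}$, where
\[
\nu\,=\,c+\psi(s,t)\qquad\text{with}\quad\psi(s,t)\in W .
\]
The point $c$ is isolated in $S\cap(c+W)$, so $\psi(s,0)=0$. The points of the slice
with $t=0$ therefore have the form $(x(s),c)$, and $s\mapsto x(s)$ is a local
parametrization of $Z$. By Lemma~\ref{lem:gh}(1), the vector $\xi_0(s)=\xi(x(s))$
lies in $(T_cS)^\perp$, which we identify with $W^*$. Hence
$Z\subset\PP(W^*)=\PP^{z+1}$. This proves (1).

We next compute $\alpha$. In the coordinates $(r,s,t)$, the matrix $d\nu$ is block
triangular, with an identity block for $r$. By Lemma~\ref{lem:gh}(2), the maximal
minors of $d\psi$ generate the ideal $(t^\alpha)$ on the slice. In particular
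$\psi\not\equiv0$, and we can write
\[
\psi(s,t)=t^e\varphi(s,t),\qquad\text{where $e\geq1$ and }
\varphi_0(s):=\varphi(s,0)\not\equiv0 .
\]
Take the lowest order terms in $\xi\cdot\partial_t\psi=\xi\cdot\partial_{s_i}\psi=0$.
They give $\xi_0\cdot\varphi_0=\xi_0\cdot\partial_{s_i}\varphi_0=0$, and hence also
$\partial_{s_i}\xi_0\cdot\varphi_0=0$. So, wherever it is non-zero, $\varphi_0(s)$
is the equation of the tangent hyperplane to $Z\subset\PP^{z+1}$ at $x(s)$.

Suppose $d>0$. Then the multiples of the vectors $\varphi_0(s)$ are Zariski dense
in a hypersurface $\{G=0\}\subset W$, where $G$ is an irreducible form of degree
$d$. This includes the case $z=0$. Consequently, the vectors
$\varphi_0,\partial_{s_1}\varphi_0,\ldots,\partial_{s_z}\varphi_0$ are linearly
independent for general $s$. We move the center of our coordinates to a nearby
point $(s^*,0)$ where this holds. From
$\partial_{s_i}\psi=t^e\partial_{s_i}\varphi$ and
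$\partial_t\psi=t^{e-1}(e\varphi+t\,\partial_t\varphi)$ we now read off
$\alpha=ez+e-1$.

It remains to estimate $\beta$. Let $F(y)=\Delta(c+y)$ for $y\in W$. By
Lemma~\ref{lem:gh}(3) we have $dF(\psi)=g\cdot\xi|_W$. Since $\xi_0\neq0$, this
vector vanishes to order exactly $\beta$ along $t=0$. In particular $F\neq0$. Let
$F_\mu$ be the homogeneous part of $F$ of lowest degree $\mu$. We claim that
\begin{equation}\label{eq:divides}
G^e\ \text{ divides }\ F_\mu .
\end{equation}
By the linear independence above, we can choose linear coordinates on $W$ so that
the component $\varphi^0$ is a unit and
$\varphi^1/\varphi^0,\ldots,\varphi^z/\varphi^0,t$ are local coordinates. We use
these ratios as the new $s_i$, and $t\,(\varphi^0)^{1/e}$ as the new $t$. Then
\[
\psi(s,t)\,=\,t^e\bigl(1,\,s_1,\ldots,s_z,\,\chi(s,t)\bigr)
\]
for a holomorphic function $\chi$. The polynomial
$P(\rho,s,\eta)=\rho^{-\mu}F(\rho,\rho s,\rho\eta)$ satisfies
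$P(0,s,\eta)=F_\mu(1,s,\eta)$. For small $t\neq0$, the $e$ numbers $\chi(s,\zeta t)$
with $\zeta^e=1$ are roots of $P(t^e,s,\cdot)$. They are distinct, because $\nu$ is
injective on $\{g\neq0\}$. Letting $t\to0$, we find that $(\eta-\chi(s,0))^e$ divides
$F_\mu(1,s,\eta)$. The graph $\eta=\chi(s,0)$ is Zariski dense in the reduced
hypersurface $G(1,s,\eta)=0$. At a general point of this graph,
$\partial G/\partial\eta\neq0$ and no other irreducible factor of $F_\mu$ vanishes.
This proves~\eqref{eq:divides}, and so $\mu\geq ed$.

Finally, we have the expansion
\[
dF(\psi)\,=\,t^{e(\mu-1)}\bigl(dF_\mu(\varphi_0)+O(t)\bigr).
\]
Hence $\beta\geq e(\mu-1)\geq e(ed-1)$. If $e\geq2$, then $G^2$ divides $F_\mu$. In
that case $dF_\mu(\varphi_0)=0$, and the first inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\delta(X)=0$, then a line in $X$ passes through a general point of $X$, by the
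biduality theorem~\cite[Chapter~1]{GKZ}. We can take this line as $Z$.

Suppose $\delta(X)>0$, and choose $X^\circ$ inside the given open set. We factor $g$
and $h$ as homogeneous polynomials in $c''$ over the field $\CC(X)$. By hypothesis,
$\deg g<\theta\deg h$. So some irreducible factor of $h$ has multiplicities $\alpha$
in $h$ and $\beta$ in $g$ with $\beta<\theta\alpha$. Let $E\subset\Ncal$ be the
corresponding divisor, and let $Z$, $z$ and $d$ be as in
Proposition~\ref{prop:local}.

We claim that $d<\theta z+1$. If not, then part (2) of the proposition applies. For
$e=1$ it gives $\beta\geq d-1\geq\theta z=\theta\alpha$. For $e\geq2$ it gives
\[
\beta\,\geq\,e^2(\theta z+1)-e+1\,\geq\,\theta ez+3(e-1)\,\geq\,\theta\alpha ,
\]
because $e^2-e+1-3(e-1)=(e-2)^2$. Both cases contradict the choice of $E$, so the
claim holds. It rules out $z=0$, and therefore $Z$ has all the required properties.
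\end{proof}

Before turning to toric varieties, we record an application that needs no further work.

\begin{cor}
Let $X$ be an irreducible variety of dimension $n\geq1$ that is an intersection of
quadrics. If $X$ is not covered by lines, then $\delta(X)\geq n+1$. If $X$ is covered
neither by lines nor by conics, then $\delta(X)\geq3n+1$.
\end{cor}

\begin{proof}
Consider an irreducible $Z\subset X\cap\PP^{z+1}$ of dimension $z\geq1$. If
$\deg Z\geq3$, then $\PP^{z+1}\subset X$. If $\deg Z\leq2$, then $Z$ is covered by
lines or is a smooth conic. A smooth conic has $\delta(Z)=z+1$. Now apply
Theorem~\ref{thm:general} with $\theta=1$ and with $\theta=3$.
\end{proof}

\section{Circuits and Lattice Width}\label{sec:3}

In this section $A\subset\ZZ^n$ is spanning, so $T$ is an open subset of $X_A$. We
prove Theorem~\ref{thm:width} in a stronger form, which covers all subvarieties of
the torus.

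\begin{thm}\label{thm:sub}
Suppose $w(A)\geq2$ and put $\theta=\min\{w(A)-1,3\}$. Every irreducible subvariety
$X\subset X_A$ of positive dimension that meets $T$ satisfies
\[
\delta(X)\,\geq\,\theta\dim X+1 .
\]
\end{thm}

The following family shows that the thresholds in Theorem~\ref{thm:width} are optimal.

\begin{exmp}\label{ex:sharp}
Fix $w\geq2$, and let $A$ be the support of
\[
f\,=\,c+\sum_{i=1}^n\bigl(a_ix_i^{w-1}+b_ix_i^w\bigr).
\]
This configuration is spanning. Its convex hull is $w$ times the standard simplex,
so $w(A)=w$. For general coefficients, the only critical point of $f$ in $T$ has
$x_i=(1-w)a_i/(wb_i)$. Evaluating $f$ there, we obtain
\[
\Delta_A\,=\,(b_1\cdots b_n)^{w-1}
\Bigl(w^wc+(1-w)^{w-1}\sum_{i=1}^n\frac{a_i^w}{b_i^{w-1}}\Bigr).
\]
Hence $\delta(A)=(w-1)n+1$. \hfill$\Diamond$
\end{exmp}

Theorem~\ref{thm:general} reduces Theorem~\ref{thm:sub} to hypersurfaces in linear
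spaces. A valuation will reduce it further to circuits, so we treat these first. A
\emph{circuit} $C$ of dimension $z\geq1$ consists of $z+2$ points whose primitive
affine relation $b=(b_0,\ldots,b_{z+1})$ has no zero entry. By
\cite[Chapter~9, Proposition~1.8]{GKZ}, its discriminant is a binomial of degree
\begin{equation}\label{eq:circuit}
\delta(C)\,=\,\sum_{b_j>0}b_j\,=\,\frac12\sum_j|b_j|\,\geq\,\frac z2+1 .
\end{equation}

\begin{lem}\label{lem:circuit}
A spanning circuit $C\subset\ZZ^z$ with $w(C)\geq2$ satisfies
$\delta(C)\geq\min\{w(C)-1,3\}\,z+1$.
\end{lem}

\begin{proof}
Since $C$ is spanning, the vectors $u\in\ZZ^{z+2}$ with $b\cdot u=0$ are exactly the
lists of values on $C$ of integral affine functions. Every non-constant such $u$
thus has $\max u-\min u\geq w(C)$. In particular, no proper non-empty subset of the
entries of $b$ has sum zero.

We first show $\delta(C)\geq z+1$, using an argument of Lambert~\cite{Lam}. Suppose
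$b$ has $p$ positive and $q$ negative entries, and let $M$ be the largest entry. Add
up the entries one at a time. Take an unused negative entry when the current sum is
positive, and an unused positive entry otherwise. This is always possible, as the
total is zero. The $z+2$ sums seen before each step are distinct, and none exceeds
$M$. Exactly $q$ of them are positive, so $q\leq M$. Therefore
$\delta(C)\geq M+p-1\geq q+p-1=z+1$.

Now let $w(C)\geq3$. If two index sets have the same sum, then the difference of
their indicator vectors must be constant. So all subset sums of $b$ are distinct,
except that the empty set and the full set both give $0$. These $2^{z+2}-1$ integers
lie in $[-\delta(C),\delta(C)]$. Hence $\delta(C)\geq2^{z+1}-1$, which is at least
$3z+1$ when $z\geq2$. If $z=1$, then $C=\{0,k,l\}$ up to translation, with $0<k<l$
coprime. Here $b=(l-k,-l,k)$ and $\delta(C)=l=w(C)$.
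\end{proof}

\begin{prop}\label{prop:degenerate}
Suppose $w(A)\geq2$. Let $Z\subset X_A$ be an irreducible subvariety of dimension
$z\geq1$ that meets $T$ and lies in a linear space $\PP^{z+1}$. Then there is a
spanning circuit $C\subset\ZZ^z$ with $w(C)\geq w(A)$ and $\delta(Z)\geq\delta(C)$.
\end{prop}

\begin{proof}
We may assume that the torus coordinates $x_1,\ldots,x_z$ are algebraically
independent on $Z$. Let $K$ be the field of Hahn series in $s_1,\ldots,s_z$, with
complex coefficients and exponents in the lexicographically ordered group $\QQ^z$.
Let $\val\colon K^*\to\QQ^z$ be its valuation. Since $K$ is algebraically closed,
$x_i\mapsto s_i$ extends to an embedding $\CC(Z)\subset K$. The derivations
$D_i=s_i\,\partial/\partial s_i$ act on $K$ term by term. Derivations extend uniquely
to algebraic extensions in characteristic zero, so $D_1,\ldots,D_z$ restrict to a
basis of the derivations of $\CC(Z)$ over $\CC$.

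The map $v(a)=\val(x^a|_Z)$ is a homomorphism from $\ZZ^n$ onto a lattice of rank
$z$. The configuration $C=v(A)$ is spanning in that lattice. Pulling back linear
functions shows that $w(C)\geq w(A)\geq2$. Series with distinct valuations are
linearly independent over $\CC$, and the functions $x^a|_Z$ with $a\in A$ span a
space of dimension at most $z+2$. Hence $|C|\leq z+2$. A spanning pyramid has width
one, so $C$ is not a pyramid. It follows that $C=\{v(a_0),\ldots,v(a_{z+1})\}$ is a
circuit. Let $b$ be its primitive relation. The functions $u_j=x^{a_j}|_Z$ are
homogeneous coordinates on the linear span $\PP^{z+1}$ of $Z$.

Let $\eta=(\eta_0,\ldots,\eta_{z+1})\in\CC(Z)^{z+2}$ be the tangent hyperplane at the
generic point of $Z$. It is defined by $\sum_j\eta_ju_j=\sum_j\eta_jD_iu_j=0$. Thus
$(\eta_ju_j)_j$ lies in the kernel of the $(z+1)\times(z+2)$ matrix with columns
\[
\bigl(1,\,D_1u_j/u_j,\,\ldots,\,D_zu_j/u_j\bigr)
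\,=\,\bigl(1,v(a_j)\bigr)+(\text{terms of positive valuation}).
\]
The matrix of constant terms has rank $z+1$, and its kernel is spanned by $b$. By
Cramer's rule, we can scale $\eta$ so that $\eta_ju_j-b_j$ has positive valuation or
is zero. Since $b_j\neq0$, we get
\[
\val(\eta_j)\,=\,-v(a_j)\qquad\text{for } j=0,\ldots,z+1 .
\]
The valuations of the ratios $\eta_j/\eta_0$ span $\QQ^z$, so $z$ of these ratios are
algebraically independent. This means that $Z^\vee$ is a hypersurface. Its equation
is a form of degree $\delta(Z)$ that vanishes at $\eta$. That form must have two
distinct monomials $\eta^\gamma$ and $\eta^{\gamma'}$ with the same valuation. Then
$\gamma-\gamma'$ is a non-zero integral affine relation on $C$, and hence a multiple
of $b$. We conclude from~\eqref{eq:circuit} that $\delta(Z)\geq\delta(C)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sub} and~\ref{thm:width}]
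Suppose $\delta(X)<\theta\dim X+1$. We apply Theorem~\ref{thm:general} to the open set
$X\cap T$. It yields a subvariety $Z$ as in Proposition~\ref{prop:degenerate} with
$\delta(Z)<\theta z+1$. That proposition and Lemma~\ref{lem:circuit} give
$\delta(Z)\geq\theta z+1$, a contradiction. This proves Theorem~\ref{thm:sub}.
Theorem~\ref{thm:width} follows from the case $X=X_A$ and Example~\ref{ex:sharp}.
\end{proof}

\section{There Are Finitely Many Discriminants of Each Degree}\label{sec:4}

The supports of mixed discriminants and resultants have width one, so they call for
a different argument. We shall prove Theorem~\ref{thm:finite} by collapsing one
circuit at a time.

A configuration $B\subset\ZZ^n$ is an \emph{iterated circuit} if, after a translation,
it is a disjoint union $\{0\}\cup B_1\cup\cdots\cup B_p$ with the following two
properties. First, the linear spans $L_j$ of $B_1\cup\cdots\cup B_j$ form a chain
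$0=L_0\subsetneq L_1\subsetneq\cdots\subsetneq L_p=\RR^n$. Second, each
$\{0\}\cup B_j$ maps bijectively onto a circuit in $L_j/L_{j-1}$. Note that
$|B|=n+p+1\leq2n+1$. We use the following result of Esterov~\cite{E1,E2}; see
also~\cite{CD,Fo}.

\begin{thm}[Esterov]\label{thm:esterov}
An $n$-dimensional configuration in $\ZZ^n$ is non-defective if and only if it
contains an iterated circuit.
\end{thm}

Suppose $A$ is non-defective. By Lemma~\ref{lem:gh}, a general $f\in Y_A$ has a
singular zero $x$ with non-zero Hessian, and
\begin{equation}\label{eq:gradient}
d\Delta_A(f)\ \text{ is a non-zero multiple of }\ (x^a)_{a\in A}.
\end{equation}
In particular, every variable $c_a$ occurs in $\Delta_A$. Since $Y_A$ is invariant
under $\CC^*\times T$, all monomials $c^\gamma$ of $\Delta_A$ have the same weight
$\sum_a\gamma_a(1,a)$. The next lemma is known, cf.~\cite[\S3]{CDS}. We include its
short proof.

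\begin{lem}\label{lem:mono}
If $B\subset A$ are $n$-dimensional and $B$ is non-defective, then
$\delta(B)\leq\delta(A)$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:esterov}, $A$ is non-defective. We may assume $0\in B$. Let $c'$
be the variables indexed by $A\setminus B$, and let $\Delta_k$ be the part of
$\Delta_A$ of lowest degree $k$ in $c'$. Take a general $f\in Y_B$ and any value of
$c'$. By the implicit function theorem, the polynomial $(f,\varepsilon c')$ has a
critical point with critical value $O(\varepsilon)$. Subtracting that value from the
constant term gives a point of $Y_A$. Letting $\varepsilon\to0$, we get
$\Delta_k(f,c')=0$. So $\Delta_B$ divides $\Delta_k$.
\end{proof}

Let $A$ be spanning, and let $C\subset A$ be a circuit of dimension less than $n$,
translated so that $0\in C$. We write $A/C$ for the image of $A$ in the lattice
$\ZZ^n/(\ZZ^n\cap\RR C)$. It is again spanning.

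\begin{lem}\label{lem:collapse}
If $A$ and $A/C$ are non-defective, then
$\delta(A)\geq\delta(A/C)+\delta(C)-1$.
\end{lem}

\begin{proof}
Let $T'\subset T$ be the subtorus with character lattice $\ZZ^n/(\ZZ^n\cap\RR C)$.
Restriction to $T'$ is a surjective linear map $\rho\colon\CC^A\to\CC^{A/C}$. Let $b$
be the primitive relation on $C$ and put $f=\sum_{a\in C}b_ax^a$. Every point of $T'$
is a singular zero of $f$. Let $\Lambda$ be the lowest order form in the Taylor
expansion of $\Delta_A$ at $f$, and let $\mu$ be its degree. We shall bound $\mu$
from both sides.

Take $\varphi\in\CC^A$ such that $\rho(\varphi)$ has a singular zero $x\in T'$. The
logarithmic gradient $\sum_a\varphi_ax^aa$ then lies in the span $\CC C$. For
$u\in\CC^n$, the polynomial $f_u=\sum_{a\in C}b_a\langle u,a\rangle x^a$ vanishes at
$x$, and its logarithmic gradient there is $Hu=\sum_{a\in C}b_a\langle u,a\rangle a$.
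If $Hu=0$, then $(b_a\langle u,a\rangle)_a$ is an affine relation on $C$, so
$\langle u,a\rangle$ is constant on $C$ and hence zero. Thus $H$ maps $\CC^n$ onto
$\CC C$. We can therefore choose $u$ so that $x$ is a singular zero of
$\varphi-f_u$. Translating $f+\varepsilon(\varphi-f_u)$ by $\exp(\varepsilon u)\in T$
gives a curve $f+\varepsilon\varphi+O(\varepsilon^2)$ in $Y_A$. Hence
$\Lambda(\varphi)=0$. It follows that $\Delta_{A/C}\circ\rho$ divides $\Lambda$. So
$\mu\geq\delta(A/C)$, and $\Lambda$ involves the variables indexed by $C$.

Let $c'$ be the remaining variables. Write $\Delta_A=\sum_{j\geq k}\Delta_j$, where
$\Delta_j$ has degree $j$ in $c'$ and $\Delta_k\neq0$. Taylor expansion at $f=(b,0)$
respects this grading, so $\mu$ is at most the multiplicity of $\Delta_k$ at $f$. If
$\Delta_k(b,c')$ were a non-zero polynomial, then it would equal $\Lambda$. This is
impossible, because it involves only $c'$. Hence $\Delta_k(b,c')\equiv0$. The orbit of
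$b$ under $\CC^*\times T$ is dense in $Y_C$, and all monomials of $\Delta_k$ have the
same weight. So $\Delta_k=\Delta_C\cdot R$ for some polynomial $R$. The binomial
$\Delta_C$ has multiplicity one at $b$, and we obtain
\[
\delta(A/C)\,\leq\,\mu\,\leq\,1+\deg R\,=\,1+\delta(A)-\delta(C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $A$ be non-defective and put $\delta=\delta(A)$. Choose an iterated circuit
$B\subset A$, and let $s$ be the dimension of the circuit $C=\{0\}\cup B_1$. If $s=n$,
then $\delta\geq n/2+1$ by Lemma~\ref{lem:mono} and~\eqref{eq:circuit}. If $s<n$, then
$A/C$ contains an iterated circuit, so it is non-defective. Induction on $n$,
Lemma~\ref{lem:collapse} and~\eqref{eq:circuit} give
\[
\delta\,\geq\,\Bigl(\frac{n-s}2+1\Bigr)+\frac s2\,=\,\frac n2+1 .
\]
This is the first inequality in~\eqref{eq:bounds}. It implies $|B|\leq4\delta-3$.

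Let $a\in A\setminus B$. The configuration $B\cup\{a\}$ is non-defective, and its
discriminant has degree at most $\delta$ by Lemma~\ref{lem:mono}. This discriminant
is irreducible and involves all its variables. So it has a monomial that contains
$c_a$ and one that does not. These two monomials have the same weight, and therefore
their exponents determine the point $a$. There are at most
$\binom{5\delta}{\delta}\leq14^\delta$ monomials of degree at most $\delta$ in $|B|+1$
variables. Hence $|A|\leq4\delta-3+14^{2\delta}\leq2^{8\delta}$.

Next, the set of monomials of $\Delta_A$ determines $A$. Indeed, suppose that
$u\in\QQ^A$ makes $u\cdot\gamma$ constant on the exponents $\gamma$ of $\Delta_A$.
Then $\sum_au_ac_a\,\partial\Delta_A/\partial c_a$ vanishes on $Y_A$. Using the torus
action, we may take $x=(1,\ldots,1)$ in~\eqref{eq:gradient}. We find that
$u\cdot c=0$ for a general affine relation $c$ on $A$, so $u$ is an affine function
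on $A$. Conversely, every affine function $u$ makes $u\cdot\gamma$ constant. Thus the
differences of the exponents span the space of affine relations on $A$. This space
determines a spanning configuration up to affine isomorphism. For given $\delta$,
the bound on $|A|$ leaves finitely many possible sets of monomials. This proves
finiteness in the non-defective case.

Finally, suppose that $A$ is not a pyramid and that $X_A^\vee$ has degree $D$ and
codimension $k+1\geq2$. The linear span of $Y_A$ is invariant under $T$, so it is a
coordinate subspace. It is all of $\CC^A$, because $A$ has an affine relation with no
zero entry. Hence $k+1\leq D-1$. Let $A'=A\times\{0,e_1,\ldots,e_k\}$. This is the
support of $\sum_{i=0}^ky_if_i(x)$, where $y_0=1$ and $f_i\in\CC^A$. A point $(x,y)$
is a singular zero exactly when all $f_i$ vanish at $x$ and $x$ is a singular zero of
$\sum_iy_if_i$. So $Y_{A'}$ lies in the set of tuples $(f_0,\ldots,f_k)$ that have a
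non-trivial linear combination in $Y_A$. That set is the irreducible hypersurface
defined by the Chow form of $X_A^\vee$, and its degree is
$(k+1)D$~\cite[Chapter~3]{GKZ}.

The reverse inclusion is the usual Cayley trick. At a general point of this
hypersurface, the combination $\sum_iy_if_i$ is a general point of $Y_A$, all $y_i$
are non-zero, and $f_1,\ldots,f_k$ are general. By biduality, the combination is
tangent to $X_A$ along a $k$-plane that meets $T$. The hyperplanes $f_1,\ldots,f_k$
cut this plane in a point $x\in T$, and then $(x,y)$ is a singular zero. We conclude
that $\delta(A')=(k+1)D\leq D(D-1)$. So there are finitely many choices for $A'$,
and hence for its face $A$.
\end{proof}

\begin{exmp}
Let $F(x_1,\ldots,x_k)$ be the general polynomial of degree one in each variable, and
let $A\subset\ZZ^{2k}$ be the support of $F+\sum_{i=1}^ky_i(a_i+b_ix_i)$. Then
$\Delta_A$ is the resultant
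\[
b_1\cdots b_k\,F(-a_1/b_1,\ldots,-a_k/b_k).
\]
Its degree is $\delta=k+1$. Here $n=2\delta-2$ and $|A|=2^{\delta-1}+2\delta-2$.
\hfill$\Diamond$
\end{exmp}

We now return to square systems. Two tuples $(A_1,\ldots,A_n)$ are \emph{equivalent}
if they differ by translations of the $A_i$ and by an isomorphism of the lattices
generated by the sets $A_i-A_i$.

\begin{cor}
A non-trivial mixed discriminant of $n$ polynomials in $n$ unknowns has total degree
at least $n+1$, and this bound is attained for every $n$. For each $D\geq1$, only
finitely many inequivalent tuples of supports, with $n$ arbitrary, have a mixed
discriminant of degree $D$.
\end{cor}

\begin{proof}
By~\cite[Theorem~2.1]{CCDDS}, the mixed discriminant equals the discriminant of the
Cayley configuration of $A_1,\ldots,A_n$. This configuration has dimension $2n-1$,
since some system with these supports has an isolated root. So
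Theorem~\ref{thm:finite} gives $2n-1\leq2D-2$, and it leaves finitely many Cayley
configurations. Each of them has finitely many partitions, and a partition
determines the tuple up to equivalence. For equality, take $f_i=a_i+b_ix_i$ for $i<n$
and $f_n=c_0+c_1x_n+c_2\,x_1\cdots x_{n-1}x_n^2$. The mixed discriminant is
$c_1^2\prod_{i<n}b_i-4c_0c_2\prod_{i<n}(-a_i)$.
\end{proof}

We end with a problem that our method does not settle. Example~\ref{ex:sharp}
suggests that
\[
\delta(A)\,\geq\,\bigl(w(A)-1\bigr)\,n+1
\]
for every spanning configuration of width at least two. We have proved this for
$w(A)\leq4$. For larger widths we obtain only $\delta(A)\geq3n+1$, and
Example~\ref{ex:three} shows that the comparison of $g$ with $h$ cannot give more.

\end{document}
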